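\documentclass[prl,aps,twocolumn,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Centrifugal suppression of dipolar relaxation:\\
A universal bound on inelastic scattering of stretched spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a static electric field can suppress dipolar relaxation in dysprosium far more strongly than Fermi statistics does. The tensor Stark shift closes the usual decay channels of the states $m_F=\pm F$, so that a colliding pair can change its spin only by converting about $2F$ units of spin into orbital angular momentum. We prove an explicit upper bound on the remaining two-body rate. The bound holds to all orders in the dipolar interaction and for every conservative, axially symmetric short-range interaction, Feshbach resonances included. For fermionic $^{161}$Dy in either stretched state, or in their mixture, it gives $\beta_{dr}<4\times10^{-19}$~cm$^3$\,s$^{-1}$ at 400~nK in parallel fields of 2~mG and about 100~kV/cm. This is more than five orders of magnitude below the rates measured with fermionic suppression or with destructive interference. The bound falls as $T^9$ when the magnetic field and trap depth are lowered with the temperature.
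\end{abstract}

\maketitle

Centrifugal barriers decide which collisions survive at ultralow temperature: each unit of orbital angular momentum required of a pair costs a further power of its energy~\cite{Wigner}. The dipolar interaction normally asks for very little. It flips one or two spins, passes at most two units of angular momentum to the relative motion, and releases enough Zeeman energy to eject both atoms from a trap. Excited Zeeman states and spin mixtures of highly magnetic atoms are therefore short-lived~\cite{Hensler,Pasquiou}.

Fermi statistics helps by imposing a $p$-wave barrier on the entrance channel. Following a prediction in Ref.~\cite{Pasquiou}, Burdick \textit{et al.}~\cite{Burdick} observed a 120-fold suppression in fermionic Dy. Their loss coefficients $\beta_{dr}$, as low as $3(1)\times10^{-13}$~cm$^3$\,s$^{-1}$ near 400~nK, agree with the first Born approximation, in which $\beta_{dr}\propto T/\sqrt B$ at high field $B$. Higher fields were later used to obtain long-lived spin-orbit-coupled gases~\cite{Burdick2016}. The gain is slow, however: extrapolated to 30~G and 100~nK, this law still gives $10^{-14}$~cm$^3$\,s$^{-1}$.

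Other remedies use interference or confinement. Interference has lowered the rate to $2.6(2.5)\times10^{-13}$~cm$^3$\,s$^{-1}$ in bosonic Dy~\cite{Lecomte} and to $3.4(2)\times10^{-13}$~cm$^3$\,s$^{-1}$ in Er~\cite{Lafforgue}, at special fields set by short-range physics. Tubes, lattices, and thin layers also inhibit relaxation~\cite{Pasquiou2011,Baier,Barral}, but the gas is then no longer a bulk gas.

By combining axial symmetry with an easy-axis quadratic level shift, we find that the angular momentum transferred in an inelastic collision can be raised from one or two units to 21 in bulk $^{161}$Dy. The ingredients have precedents. Volpi and Bohn showed that an exit-channel barrier suppresses Zeeman relaxation in weak fields~\cite{Volpi}, and a large spin mismatch protects nuclear isomers~\cite{Walker} and molecular magnets~\cite{Gatteschi}. Spin-dependent light shifts have been proposed for reordering the levels of magnetic atoms~\cite{Santos}, and have been used to stop spin exchange, with relaxation left open~\cite{Claude,Lecomte}.

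A selection rule alone does not fix the rate. The short-range interaction of lanthanides strongly mixes distant spin channels and supports a dense set of resonances~\cite{Maier,Lafforgue}, so a vanishing Born amplitude proves little. Our main result is a bound that needs no information about that region beyond its symmetry. To our knowledge, neither this way of stabilizing a dipolar gas nor such a bound has been given before.

We now state the result. An atom of mass $m$ and spin $F$, in parallel magnetic and electric fields, has levels
\be\label{levels}
p\,m_F-q\,m_F^2,\qquad p=g_F\mu_BB\ge0,\quad q>0 .
\ee
Two atoms enter in stretched states, $(F,F)$, $(F,-F)$, or $(-F,-F)$, with total projection $M_0$. Their collision energy $E$ is at most $E_c$; in a trap one may take $E_c$ to be twice the depth. For an integer $n$ with $F\le n\le2F$, every other pair state whose projection $M$ obeys $|M-M_0|<n$ lies higher by at least
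\be\label{gap}
\Delta_n=\min_{d\in\{1,\,n-1\}}d\,[\,q(2F-d)-p\,].
\ee

Let $R$ be a length at which the multipole tail of the interaction has fallen to at most $2E_R$, where $E_R=\hbar^2/mR^2$. The precise conditions are Eqs.~\eqref{tail} and~\eqref{shell} of the Supplementary Materials; $R=430\,a_0$ satisfies them for Dy. For $r<R/2$ the Hamiltonian is arbitrary, provided that it is self-adjoint and conserves the total angular momentum along the fields. We require
\be\label{cond}
\Delta_n\ge E_c+3E_R,\qquad 4Fp+2E_c\le25E_R .
\ee

Let $N(E)=\sum|S_{fi}|^2$, summed over the incoming partial waves $i$ and over all outgoing channels $f$ in which the spin state of the pair has changed. Put $\cN=\int_0^{E_c}N\,dE$, and let $\nu=|m_l|$ be the magnitude of the incoming orbital projection. Define
\begin{gather}
K_i^2=\frac{E_c}{E_R},\qquad K_f^2=\frac{E_c+np}{E_R},\\
P(\ell,K)=\frac{\ell^2}{K}\left(\frac{eK}{2\ell}\right)^{2\ell},\\
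A=1.3\times10^5\,(2F+1)^2E_R .
\end{gather}
For every integer $\ell$ with $8\le\ell\le n$, the contributions to $\cN$ from large and small $\nu$ obey
\begin{align}
\cN_{\nu\ge\ell}&\le A\,P(\ell,K_i)&&\text{if }\ell\ge5K_i,\label{in}\\
\cN_{\nu\le n-\ell}&\le A\,P(\ell,K_f)&&\text{if }\ell\ge5K_f.\label{out}
\end{align}
Choosing admissible values with $\ell_i+\ell_f=n+1$ covers all partial waves. For a thermal gas, therefore,
\be\label{main}
\beta_{dr}\le\frac{2\lambda_T^3A}{Zh}\,
\bigl[P(\ell_i,K_i)+P(\ell_f,K_f)\bigr],
\ee
where $\lambda_T=h/\sqrt{\pi mk_BT}$ and $Z\simeq1$ normalizes the Maxwell distribution truncated at $E_c$. The proof is in the Supplementary Materials.

For $F=21/2$ at small $B$ we may take $n=21$ and $\ell_i=\ell_f=11$. If $E_c$ and $B$ are scaled in proportion to $T$ at fixed $q$, Eq.~\eqref{main} gives
\be
\beta_{dr}=O(T^9).
\ee
Fermi statistics alone gives $T^{1/2}$ under the same scaling, and $T$ at fixed field.

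A static field $\cE$ produces $q=3\alpha_2\cE^2/[2F(2F-1)]$ without scattering photons. The tensor polarizability of Dy, $\alpha_2\approx1.4$ atomic units~\cite{Rinkleff}, has the required sign. At 100~kV/cm, $q/h\approx25$~kHz for $^{161}$Dy ($F=21/2$) and $44$~kHz for $^{162}$Dy ($F=8$). A field of about 70~kV/cm, already applied to optically trapped Yb~\cite{Zheng}, gives 12~kHz for $^{161}$Dy.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{c|c|c|c|c|c}
 & isotope & $q/h$ (kHz) & $B$ (mG) & $T$ (nK) & $\beta_{dr}<$\\\hline
(a)&$^{161}$Dy&25&2&400&$4\times10^{-19}$\\
(b)&$^{161}$Dy&25&1&100&$7\times10^{-24}$\\
(c)&$^{161}$Dy&25&10&100&$3\times10^{-17}$\\
(d)&$^{161}$Dy&12&1&100&$2\times10^{-21}$\\
(e)&$^{162}$Dy&44&1&100&$7\times10^{-17}$\\\hline
(f)&$^{161}$Dy&25&50&400&$4\times10^{-19}$
\end{tabular}
\end{ruledtabular}
\caption{Upper bounds in cm$^3$\,s$^{-1}$, for any pair of stretched states and $E_c=7.5\,k_BT$. Rows (a)--(e) include all incoming partial waves. Row (f) includes only $\nu\le1$, which covers the $s$ and $p$ waves.}
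\label{rates}
\end{table}

Table~\ref{rates} lists the resulting bounds. Row (a) has the temperature and the 1.5-$\mu$K trap depth of Ref.~\cite{Burdick}. Its suppression is not due to the weak magnetic field alone: with $q=0$, the Born formula of that work gives about $10^{-12}$~cm$^3$\,s$^{-1}$ under the same conditions. In row (f), a complete spin reversal releases 67~$\mu$K, as much as an ordinary spin flip does at 1~G. The $p$-wave relaxation that dominates in Ref.~\cite{Burdick} is nevertheless more than five orders of magnitude weaker here.

The selection rule shows where these small numbers come from. For $n=21$, the least demanding decay of two $m_F=+21/2$ fermions in a $p$ wave is
\begin{align}
&\bigl|\tfrac{21}{2};\tfrac{21}{2}\bigr\rangle\otimes|l=1,m_l\rangle\to\nonumber\\
&\qquad\bigl|\tfrac{21}{2};-\tfrac{21}{2}\bigr\rangle\otimes|l\ge20,\,m_l+21\rangle .
\end{align}
Whatever happens at short range, the products must leave through an $l\ge20$ barrier. A pair can lower that barrier by arriving with large negative $m_l$, but it then faces a barrier on the way in. One of the two barriers always has $l\ge11$. Equations~\eqref{in} and~\eqref{out} treat these two alternatives.

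A Feshbach resonance can make even high barriers transparent at one particular energy. We therefore bound the energy integral $\cN$, which is what a thermal gas samples. The key step is that the density of scattering states outside the core, integrated over energy, has a bound that does not depend on the core. This step is in the spirit of the sum-rule limits on nuclear level widths~\cite{Teichmann}.

We next consider spin mixtures. In Ref.~\cite{Burdick}, fermionic suppression protected the mixture of the two lowest levels but failed for the next pair, where $s$-wave relaxation is allowed. The mixture $m_F=\pm F$ also collides in the $s$ wave, yet it obeys Eq.~\eqref{main}, for bosons as well as fermions. Fermi statistics adds one further guarantee. Since no momentum state is more than singly occupied, the rate of inelastic binary collisions per atom satisfies
\be\label{pauli}
1/\tau_{dr}\le24\,\cN/h
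\ee
at any degeneracy, with $\cN$ the largest value among the three entrance pairs. For the fields and trap depth of row (a), $\tau_{dr}>6000$~s.

The result has limits. It concerns stretched states and two-body collisions, and says nothing about three-body recombination. Because we allow an arbitrary core of radius $215\,a_0$, the bound on the total rate is informative only up to fields of order 10~mG. Axial symmetry is assumed to be exact. A transverse field admixes the neighboring level with an amplitude of only $6\times10^{-3}$ per mG at $q/h=25$~kHz, but we have not bounded its effect. A light shift could also supply $q$, though light-induced losses would lie outside the proof. Finally, the scalar Stark shift is about 10~mK at 100~kV/cm, so $\cE$ must be uniform to about $10^{-3}$ per mm to keep its force at a tenth of gravity.

Within these limits, the suppression of inelastic dipolar scattering is universal without appeal to the Born approximation, and spin relaxation no longer sets the lifetime of the gas. The two stretched states form an effective spin-1/2 that carries the full $10\,\mu_B$ moment of Dy. This offers a route to two-component dipolar Fermi gases and to the antiparallel dipolar mixtures studied theoretically in Ref.~\cite{Arazo}.

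\section{Supplementary Materials: Centrifugal suppression of dipolar relaxation}

\section{I. Model details}

\subsection{A. The two-body Hamiltonian}

Unless units are shown, lengths are in units of $R$ and energies in units of $E_R$. The Hamiltonian $H$ of the relative motion is self-adjoint and conserves $J_z$. For $r>1/2$ it acts on wavefunctions with $D=(2F+1)^2$ components as
\be
H=-\nabla^2+\varepsilon+V(\mathbf r),\qquad J_z=L_z+M .
\ee
Here $\varepsilon$ is the diagonal matrix of pair energies from Eq.~\eqref{levels}, measured from the entrance threshold, and $V$ is a Hermitian spin matrix. As in Ref.~\cite{Burdick}, only one hyperfine level is kept at long range. The core $r<1/2$ may contain any further degrees of freedom that bring no new asymptotic channels.

For $r\ge1$ we assume
\be\label{tail}
V=\sum_{j=2}^{7}V_j,\qquad
\|V_j\|\le\frac{a_j}{r^{j+1}},\qquad\sum_ja_j\le2,
\ee
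where $V_j$ changes $M$ by at most $j$. The dipolar interaction has $j=2$. The quadrupolar interaction and the anisotropic $r^{-6}$ and $r^{-8}$ dispersion terms fit under $j=4$, 5, and 7. We also assume
\be\label{shell}
\|V\|\le3/r^3\qquad(1/2\le r\le1).
\ee

We use the standard stationary scattering states $\psi^\pm_{E,\alpha}$, chosen with definite $J_z$ and normalized to $\delta_{\alpha\alpha'}\delta(E-E')$. For identical atoms the label $\alpha$ runs over an orthonormal basis of open channels with the correct exchange symmetry. Write $\psi=u/r$. Then $u(r)$ is a vector with spin and angular components, and
\be\label{radial}
-u''+(\cU+V)u=0,\qquad \cU=L^2/r^2+\varepsilon-E .
\ee
As usual, $u$ is bounded at large $r$ and its closed components are square integrable. In an open channel $\alpha'\ne\alpha$ with wavenumber $k$, the state $\psi^+_{E,\alpha}$ is purely outgoing, with amplitude of modulus $|S_{\alpha'\alpha}|/\sqrt{4\pi k}$. The state $\psi^-_{E,\alpha}$ is purely incoming there, with modulus $|S_{\alpha\alpha'}|/\sqrt{4\pi k}$.

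\subsection{B. Channel thresholds}

Put $d=|M-M_0|\le4F$ and $f(x)=x(2F-x)$. For atoms with projections $F-x_1$ and $F-x_2$,
\be
\varepsilon=p(M-M_0)+q\,[f(x_1)+f(x_2)].
\ee
Since $f\ge0$ on $[0,2F]$, every pair state obeys
\be\label{lower}
\varepsilon\ge-pd .
\ee
Now let $0<d<2F$. Because $M_0$ is a multiple of $2F$, we have $x_1+x_2\equiv\pm d \pmod{2F}$. Replacing both $x_a$ by $2F-x_a$ leaves this congruence and $f$ unchanged, so we may assume $x_1+x_2\le2F$. Then
\be
f(x_1)+f(x_2)=f(x_1+x_2)+2x_1x_2\ge f(d).
\ee
Thus $\varepsilon\ge d[q(2F-d)-p]$. This is concave in $d$, so it is at least $\Delta_n$ for $1\le d\le n-1$. A state with $d=0$ other than the entrance pair contains an unstretched atom and has $\varepsilon\ge q(2F-1)\ge\Delta_n$. By Eq.~\eqref{cond},
\be\label{closed}
\varepsilon-E\ge3\quad\text{for non-entrance states with }d<n .
\ee

\subsection{C. The interaction of dysprosium}

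In ordinary units, the dipolar interaction is
\be
\frac{\hbar^2C}{mF^2r^3}\,
[\mathbf F_1\cdot\mathbf F_2
-3(\mathbf F_1\cdot\hat{\mathbf r})(\mathbf F_2\cdot\hat{\mathbf r})],
\ee
with $C=\mu_0(g_FF\mu_B)^2m/4\pi\hbar^2\le388\,a_0$ for both isotopes. Rotating spin 2 by $\pi$ about $\hat{\mathbf r}$ turns the bracket into $-\mathbf F_1\cdot\mathbf F_2-(\mathbf F_1\cdot\hat{\mathbf r})(\mathbf F_2\cdot\hat{\mathbf r})$, whose norm is at most $2F^2+F$. The magnetic contribution to $a_2R$ is therefore at most $(2+1/F)C<825\,a_0$.

The scalar polarizability is below 170 atomic units~\cite{Li}, so the induced electric dipoles add less than $16\,a_0$ for $\cE\le150$~kV/cm. At $R=430\,a_0$ this gives $a_2<1.96$. The isotropic $C_6$ is about 2000 atomic units, with an anisotropy near 10\%~\cite{Maier}. Allowing a norm of 2500 gives $a_5<0.022$. The quadrupolar and $r^{-8}$ terms are orders of magnitude below the remaining margin. Hence Eqs.~\eqref{tail} and~\eqref{shell} hold for $R\ge430\,a_0$.

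\section{II. Density of scattering states}

Let $\langle\!\langle\cdot\rangle\!\rangle$ denote $\int_0^{E_c}dE\sum_\alpha$, over any set of states $\psi^+$ or any set of states $\psi^-$. We show that, whatever the core,
\be\label{ldos}
\langle\!\langle\,\|u(r)\|^2\rangle\!\rangle\le Gr^2,
\qquad G=480D,\qquad r\ge3/4 .
\ee

Let $\phi$ be a normalized state in the spectral subspace $0\le H\le E_c$. Form the sequence
\be
\Psi=\bigl(\phi,\ (H/2E_c)\phi,\ (H/2E_c)^2\phi,\dots\bigr).
\ee
Its squared norm is at most $\sum_{k\ge0}4^{-k}=4/3$. Since $H\Psi$ is $2E_c$ times the shifted sequence, $|H\Psi|\le2E_c|\Psi|$ at each point.

For $r>1/2$ we have $\|V\|\le24$ and $\varepsilon\ge-4Fp$. Kato's inequality~\cite{Kato}, $\nabla^2|\Psi|\ge\re\langle\Psi,\nabla^2\Psi\rangle/|\Psi|$ in the sense of distributions, and Eq.~\eqref{cond} then give
\be
\nabla^2|\Psi|\ge-(24+4Fp+2E_c)|\Psi|\ge-49|\Psi| .
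\ee
Fix $\mathbf r$ with $r\ge3/4$. For $b\le1/4$, let $w(b)$ be $b$ times the mean of $|\Psi|$ on the sphere of radius $b$ about $\mathbf r$. Then $w''+49w\ge0$, $w(0)=0$, and $w'(0)=|\Psi(\mathbf r)|$. Since $7b<\pi$, variation of constants gives $w\ge|\phi(\mathbf r)|\sin(7b)/7$. By the Cauchy--Schwarz inequality on each sphere,
\be
\frac43\ge4\pi\!\int_0^{1/4}\!w^2\,db
\ge\frac{4\pi|\phi(\mathbf r)|^2}{49}
\left(\frac18-\frac{\sin3.5}{28}\right).
\ee
Hence $4\pi|\phi(\mathbf r)|^2<480$.

Apply this to wave packets $\phi=\langle\!\langle c\,\psi\rangle\!\rangle$ with $\langle\!\langle|c|^2\rangle\!\rangle=1$. Maximizing one spin component $|\phi_a(\mathbf r)|$ over $c$ gives $4\pi\langle\!\langle|\psi_a(\mathbf r)|^2\rangle\!\rangle\le480$. Summing over the $D$ components and integrating over angles proves Eq.~\eqref{ldos}.

\section{III. Transition probabilities}

We now prove Eqs.~\eqref{in} and~\eqref{out} together. We use Agmon's method of weighted energy estimates~\cite{Agmon}, with a weight that depends on both the separation and the spin projection.

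\subsection{A. Entrance and exit barriers}

Fix $J_z$, so that $\nu=|J_z-M_0|$. Every channel then has $l\ge|L_z|\ge|d-\nu|$. We assign to each spin state an integer $t$ between 0 and $\ell$.

\subsubsection{\textbf{1. Entrance barrier: $\nu\ge\ell$}}

Take $K=K_i$ and $t=\max(\ell-d,0)$. Use the states $\psi^-_{E,f}$, with $f$ running over the open non-entrance channels. By Eq.~\eqref{closed} these channels have $d\ge n$ and so $t=0$. Every channel has $l\ge t$. The open channels with $t=\ell$ are exactly the entrance channels, and $k^2=E\le K^2$ in them.

\subsubsection{\textbf{2. Exit barrier: $\nu\le n-\ell$}}

Take $K=K_f$ and $t=\min[\ell,\max(d-n+\ell,0)]$. Use the states $\psi^+_{E,i}$, with $i$ running over the entrance channels, which have $t=0$. Again $l\ge t$. The channels with $t=\ell$ are those with $d\ge n$, and they include all open non-entrance channels. They have $l\ge d-n+\ell\ge\ell d/n$. By Eq.~\eqref{lower},
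\be
k^2=E-\varepsilon\le K^2d/n\le(Kl/\ell)^2 .
\ee
Also $k^2\le4K^2$, because $d\le4F\le4n$.

\subsubsection{\textbf{3. Properties common to both cases}}

Let $\Pi_0$, $\Pi_c$, and $\Pi_\ell$ project on $t=0$, $0<t<\ell$, and $t=\ell$. The open components of $\Pi_\ell u$ are all outgoing or all incoming, with $k\le2K$. The quantity $\cN_*$ on the left of Eq.~\eqref{in} or~\eqref{out} therefore obeys
\be\label{flux}
\cN_*\le8\pi K\,\bigl\langle\!\bigl\langle
\limsup_{r\to\infty}\|\Pi_\ell u\|^2\bigr\rangle\!\bigr\rangle .
\ee
Define the turning point $s=\ell/K\ge5$. Put $\sigma=(r^{-2}-s^{-2})^{1/2}$ for $r\le s$, and $\sigma=0$ beyond. Channels with $t=\ell$ have $l\ge\ell$ and $k^2\le l^2/s^2$. Those with $0<t<\ell$ have $l\ge t$ and obey Eq.~\eqref{closed}. Hence
\begin{align}
\cU-t^2\sigma^2&\ge\ell/r^2&&(t=\ell,\ r\le s),\label{pos1}\\
\cU-t^2\sigma^2&\ge3+1/r^2&&(0<t<\ell).\label{pos2}
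\end{align}

\subsection{B. Weighted couplings}

For $r\ge1$ set
\be
\rho(r)=\exp\!\int_1^r\sigma\,dr',\qquad W=\rho^{\,t}.
\ee
Then $1\le\rho\le\min(r,s)$, and $\rho$ is constant for $r\ge s$. With $c=(1-s^{-2})^{1/2}$,
\be\label{action}
\ln\rho(s)=\ln[s(1+c)]-c\ge\ln(2s)-1,
\ee
because $\ln(1+c)-c$ decreases on $[0,1]$.

The term $V_j$ changes $t$ by at most $j$, so $z^{j}z^{-t}V_jz^{t}$ is a matrix polynomial in the complex variable $z$. Its norm equals $\|V_j\|$ on $|z|=1$. The maximum modulus principle at $z=1/\rho$ gives $\|WV_jW^{-1}\|\le\rho^j\|V_j\|$. With Eq.~\eqref{tail},
\be\label{gamma}
\|WVW^{-1}\|\le\gamma\equiv\frac{2\rho^2}{r^3}
\le\min\!\left(\frac2r,\frac{2s^2}{r^3}\right).
\ee
Moreover, $\|WVW^{-1}\Pi_\ell\|\le\|V\|\le2/r^3$, because the weight is largest at $t=\ell$. Finally, $\Pi_\ell V\Pi_0=0$, because $\ell\ge8$.

Write $X=\|\Pi_\ell Wu\|$, $Y=\|\Pi_cWu\|$, and $U=\|\Pi_0u\|$. These facts give
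\begin{align}
\|\Pi_\ell WVu\|&\le Q\equiv2X/r^3+\gamma Y,\label{f1}\\
\|\Pi_cWVu\|&\le Q+\gamma U.\label{f2}
\end{align}
We measure the solution by
\begin{gather}
x^2=\int_1^s\frac{X^2}{r^2}dr,\qquad y^2=\int_1^\infty Y^2dr,\nonumber\\
\xi=\frac{X(s)}{\sqrt s},\qquad\zeta=\sup_{r\ge s}\frac{X(r)}{\sqrt s},\\
\omega^2=\int_1^\infty\gamma^2U^2dr .\nonumber
\end{gather}
All are finite. By Eq.~\eqref{flux}, our task is to bound $\zeta$.

\subsection{C. The region beyond the turning point}

In a channel with $t=\ell$, let $\eta(r)$ be the free solution with the same boundary condition at infinity as $u$: outgoing, incoming, or decaying. We ignore the finitely many threshold energies. For an open channel, $|\eta|^2$ is a polynomial in $r^{-2}$ with positive coefficients. For a closed channel, $\eta$ is a decaying exponential times a polynomial in $r^{-1}$ with positive coefficients~\cite{DLMF}. In either case $|\eta|$ is positive and nonincreasing.

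The Wronskian $\eta u'-\eta'u$ vanishes at infinity, so Eq.~\eqref{radial} gives, channel by channel,
\be\label{wronsk}
u'-\frac{\eta'}{\eta}u
=-\int_r^\infty\frac{\eta(r')}{\eta(r)}\,(Vu)(r')\,dr' .
\ee
Since $\re(\eta'/\eta)\le0$ and $W$ is constant here,
\be\label{ext1}
\re\langle\Pi_\ell Wu,Wu'\rangle_{r=s}\le X(s)\int_s^\infty Q\,dr .
\ee
The left side of Eq.~\eqref{wronsk} is $\eta\,(u/\eta)'$. Integrating it outward from $s$ produces only ratios of $\eta$ with modulus at most one. The triangle inequality then gives
\be\label{ext2}
\sup_{r\ge s}X\le X(s)+\int_s^\infty(r-s)\,Q\,dr .
\ee
Now use Eq.~\eqref{gamma}, the Cauchy--Schwarz inequality, and
\be
\int_s^\infty\!\frac{r-s}{r^3}dr=\frac1{2s},\quad
\int_s^\infty\!\frac{(r-s)^2}{r^6}dr=\frac1{30s^3}.
\ee
Equation~\eqref{ext2} becomes $\zeta\le\xi+\zeta/s+2y/\sqrt{30}$. As $s\ge5$,
\be\label{zeta}
\zeta\le1.25\,\xi+0.46\,y .
\ee
In the same way,
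\begin{align}
I_{\rm ext}&\equiv X(s)\int_s^\infty Q\,dr
+\int_s^\infty\frac{2XY}{r^3}dr\nonumber\\
&\le\frac{\xi\zeta}{s}+\frac{2\xi y}{\sqrt5}
+\frac{2\zeta y}{\sqrt5\,s^2}\nonumber\\
&\le0.25\,\xi^2+1.04\,\xi y+0.02\,y^2 .\label{Iext}
\end{align}

\subsection{D. The region under the barrier}

Let $v=\Pi Wu$, where $\Pi$ is $\Pi_\ell$ or $\Pi_c$. Take the inner product of Eq.~\eqref{radial} with $Wv$ and integrate by parts, using $W'=t\sigma W$:
\begin{multline}\label{agmon}
\int_1^{r_1}\bigl[\|v'\|^2+\langle v,(\cU-t^2\sigma^2)v\rangle\bigr]dr\\
=\Bigl[\re\langle v,Wu'\rangle\Bigr]_1^{r_1}
-\re\!\int_1^{r_1}\!\langle v,WVu\rangle\,dr .
\end{multline}
Add this identity for $v_\ell=\Pi_\ell Wu$ with $r_1=s$ to the one for $\Pi_cWu$ with $r_1\to\infty$. Denote the inner boundary term by
\be
b_0=-\re\langle(1-\Pi_0)u,u'\rangle_{r=1}.
\ee
Equations~\eqref{pos1}, \eqref{pos2}, \eqref{f1}, \eqref{f2}, and~\eqref{ext1} yield
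\begin{multline}
\int_1^s\|v_\ell'\|^2dr+\ell x^2
+\int_1^\infty\Bigl(3+\frac1{r^2}-\gamma\Bigr)Y^2dr\\
\le\int_1^s\Bigl[\frac{2X^2}{r^3}
+\Bigl(\gamma+\frac2{r^3}\Bigr)XY\Bigr]dr\\
+I_{\rm ext}+\omega y+b_0 .
\end{multline}
On the left, $3+r^{-2}-\gamma\ge2+(1-1/r)^2\ge2$. On the right, the integral is at most $2x^2+4xy\le6x^2+y^2$. Expanding $\int_1^s\|v_\ell'-2v_\ell/r\|^2dr\ge0$ gives
\be
\int_1^s\|v_\ell'\|^2dr+2x^2\ge2\xi^2-2X(1)^2 .
\ee
Since $\ell\ge8$, the terms in $x^2$ may now be dropped, leaving
\be
2\xi^2+y^2\le I_{\rm ext}+\omega y+b_0+2X(1)^2 .
\ee
Inserting Eq.~\eqref{Iext} and $\omega y\le(\omega^2+y^2)/2$, we obtain
\be
1.75\,\xi^2-1.04\,\xi y+0.48\,y^2
\le b_0+2X(1)^2+\tfrac12\omega^2 .
\ee
Multiply the left side by 3.1 and subtract $(1.25\xi+0.46y)^2$. The result is $3.8625\,\xi^2-4.374\,\xi y+1.2764\,y^2$, which has negative discriminant and is therefore nonnegative. By Eq.~\eqref{zeta},
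\be\label{key}
\zeta^2\le3.1\,\bigl[b_0+2X(1)^2+\tfrac12\omega^2\bigr].
\ee

\subsection{E. Sum over scattering states}

The right side of Eq.~\eqref{key} involves only the unweighted wavefunction, which Sec.~II controls. First, $\langle\!\langle X(1)^2\rangle\!\rangle\le G$. Second, by Eq.~\eqref{gamma},
\be
\langle\!\langle\omega^2\rangle\!\rangle
\le G\int_1^\infty\gamma^2r^2dr\le G\left(\frac{16s}3-4\right).
\ee
For $b_0$, put $g=(1-\Pi_0)u$ and $\chi=4r-3$ on $[3/4,1]$. Integration by parts gives
\be
-b_0=\!\int_{3/4}^1\!\bigl[\|(\chi g)'\|^2-16\|g\|^2
+\chi^2\re\langle g,g''\rangle\bigr]dr .
\ee
By Eqs.~\eqref{pos1} and~\eqref{pos2}, $\cU\ge0$ on $g$ in this interval. Equation~\eqref{shell} then gives $\re\langle g,g''\rangle\ge-3\|u\|^2/r^3$, so
\be
\langle\!\langle b_0\rangle\!\rangle
\le G\int_{3/4}^1\Bigl(16r^2+\frac{3\chi^2}{r}\Bigr)dr
\le\frac{41}{12}G<4G .
\ee
Together these give
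\be
\langle\!\langle\zeta^2\rangle\!\rangle
\le3.1\,G\Bigl(4+\frac{8s}3\Bigr)\le3.1\cdot\frac{52}{15}\,Gs .
\ee
For $r\ge s$ we have $\|\Pi_\ell u\|^2\le s\zeta^2\rho(s)^{-2\ell}$. Equations~\eqref{flux} and~\eqref{action} now give
\be
\cN_*\le8\pi\cdot3.1\cdot\frac{52}{15}\cdot480\,D\,Ks^2
\left(\frac{e}{2s}\right)^{2\ell}.
\ee
The numerical factor is below $1.3\times10^5$, and $s=\ell/K$. This proves Eqs.~\eqref{in} and~\eqref{out}.

\section{IV. Obtaining $\beta_{dr}$ from the transition probabilities}

\subsection{A. Thermal and degenerate gases}

We return to ordinary units and count both atoms as lost in every spin-changing collision. The loss coefficient for species $a$ colliding with species $b$, averaged over incident directions, is then $(1+\delta_{ab})\,v_{rel}\,\pi N/k^2$. Since $dE=\hbar v_{rel}\,dk$,
\be\label{phase}
\int_{E\le E_c}\frac{d^3k}{(2\pi)^3}\,
v_{rel}\,\frac{\pi N(E)}{k^2}=\frac{\cN}{h}.
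\ee
In a thermal gas, the relative wavevector has density $\lambda_T^3e^{-E/k_BT}/Z$ with respect to $d^3k/(2\pi)^3$. Replacing the exponential by one gives $\beta_{dr}\le2\lambda_T^3\cN/Zh$, which is Eq.~\eqref{main}.

For a dilute Fermi gas described by binary collisions, fix the wavevector of one atom and integrate over that of its partner, using $d^3k_2=8\,d^3k$. The partner's occupation is at most one, and blocking of final states can only lower the rate. By Eq.~\eqref{phase}, partners in the same spin state contribute at most $16\cN/h$, and those in the opposite state at most $8\cN/h$. This is Eq.~\eqref{pauli}.

\subsection{B. Values for dysprosium}

Table~\ref{inputs} gives the closed-form evaluations behind Table~\ref{rates}. We use $p/hB=1.324$ and $1.738$~kHz/mG for $^{161}$Dy and $^{162}$Dy. At $R=430\,a_0$, $E_R/h=121.3$ and $120.6$~kHz, respectively. Row (d) uses $R=600\,a_0$, for which $E_R/h=62.3$~kHz.

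At 400~nK, $E_c/h=62.5$~kHz and $\lambda_T^3/Z<2.93\times10^{-14}$~cm$^3$. At 100~nK, $E_c/h=15.6$~kHz and $\lambda_T^3/Z<2.34\times10^{-13}$~cm$^3$. The first condition in Eq.~\eqref{cond} is checked in the table. The second condition and the requirement $\ell\ge5K$ are tightest in row (f), where $4Fp+2E_c=24.0\,E_R$ and $\ell_f/K_f=5.29$.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c}
 & $n$ & $\Delta_n/h$ & $(E_c+3E_R)/h$ & $\ell_i,\ell_f$ & $K_i$ & $K_f$
 & $P(\ell_i,K_i)$ & $P(\ell_f,K_f)$ & $\cN/h$ (s$^{-1}$)\\\hline
(a)&21&447&427&10, 12&0.718&0.987&$8.6\times10^{-19}$&$2.2\times10^{-21}$&$6.6\times10^{-6}$\\
(b)&21&473&380&10, 12&0.359&0.598&$1.7\times10^{-24}$&$2.2\times10^{-26}$&$1.4\times10^{-11}$\\
(c)&20&486&380&8, 13&0.359&1.520&$6.6\times10^{-18}$&$2.0\times10^{-19}$&$5.2\times10^{-5}$\\
(d)&21&213&203&10, 12&0.501&0.835&$9.2\times10^{-22}$&$4.6\times10^{-23}$&$3.8\times10^{-9}$\\
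(e)&16&633&378&8, 9&0.360&0.600&$6.9\times10^{-18}$&$2.4\times10^{-17}$&$1.4\times10^{-4}$\\\hline
(f)&18&433&427&--, 17&--&3.215&--&$7.9\times10^{-19}$&$6.1\times10^{-6}$
\end{tabular}
\end{ruledtabular}
\caption{Inputs for Table~\ref{rates}. The two energy columns are in kHz. The last three columns are upper bounds. Row (f) uses only Eq.~\eqref{out} and covers $\nu\le1$.}
\label{inputs}
\end{table*}

\end{document}
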